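\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\proof}{\noindent\textsc{Proof: }}
\newcommand{\qed}{\ensuremath{\hspace{10pt}\square}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}
\sloppy
\title{\bf Glauber energy and polynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{2020 {\it MS Classification}\/: 60E15, 60J27 (Primary), 41A17, 60G42, 68Q32 (Secondary).}

\begin{abstract}
We show that a Poincar\'e inequality for all pinnings of a measure on the
discrete cube does not imply the degree-$r$ Poincar\'e inequality. A power
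of $r$ is lost, even when the Poincar\'e constant is arbitrarily close to
that of a product measure. In the positive direction, we use martingale
transforms to prove that energy dominates mean degree when the local
correlations are summable, with the best constant $1$ for strongly
log-concave measures.
\end{abstract}

\section{Introduction}
Let $\mu$ be a probability measure on $\{-1,1\}^n$. The Dirichlet form of
its Glauber dynamics, also called the energy or total influence, is
$$
\EE_\mu(f)=\sum_{i=1}^n\ex_\mu\Var_i f\,,
$$
where $\Var_i$ is the conditional variance given all coordinates except
the $i$-th. Orthogonalizing polynomials in $L^2(\mu)$ by degree, we write
$f=f_0+f_1+\cdots+f_n$. If $\mu$ is a product measure, then
(\cite{OD})
\begin{equation}\label{eq:prod}
\EE_\mu(f)=\sum_k k\|f_k\|^2\,.
\end{equation}
In particular, the {\it degree-$r$ Poincar\'e inequality}
\begin{equation}\label{eq:dp}
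\EE_\mu(g)\geq c\,r\|g\|^2\,,\quad
g\perp\{\mbox{polynomials of degree}<r\}\,,
\end{equation}
holds with $c=1$. Inequalities of this kind show that stable functions
are close to polynomials of low degree, and hence can be learned by the
algorithm of Linial, Mansour and Nisan \cite{LMN}.

Kanade and Mossel \cite{KM} asked whether this theory extends to dependent
coordinates, and proposed rapid mixing of the Glauber dynamics as a
substitute for independence. Such an extension was recently developed by
Chandrasekaran, Gaitonde, Moitra and Vasilyan \cite{CGMV}. A {\it pinning}
of $\mu$ is its conditional law given the values of some set of
coordinates, possibly empty. The basic hypothesis of \cite{CGMV} is the
{\it pinned Poincar\'e condition}
\begin{equation}\label{eq:pp}
\alpha\Var_\pi f\leq\EE_\pi(f)\quad\mbox{for every pinning $\pi$ of $\mu$
and every $f$}\,,
\end{equation}
where $0<\alpha\leq1$. Product measures satisfy it with $\alpha=1$. The
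decay theorem of \cite{CGMV}, differentiated at zero noise, shows that
(\ref{eq:pp}) implies
\begin{equation}\label{eq:known}
\EE_\mu(g)\geq c_\alpha r^\alpha\|g\|^2
\end{equation}
for $g$ as in (\ref{eq:dp}). The exponent is improved there to $1$ under
additional assumptions: for graphical models of bounded degree, and for
Ising models of bounded width or of mean-field type. This leaves open
whether (\ref{eq:pp}) alone implies (\ref{eq:dp}) with $c=c(\alpha)$. The
exponent matters, because it determines the degree, and so the running
time, in the resulting learning algorithms.

Our main result answers this question in the negative for every $\alpha<1$.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ with the following property. Let
$0<\alpha<1$ and
$$
\delta=c\,(1-\alpha)\Big/\log^6\frac{3}{1-\alpha}\,.
$$
For every $r\in\{2,4,8,\ldots\}$ there are $n$, a measure $\mu$ of full
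support on $\{-1,1\}^n$ satisfying (\ref{eq:pp}), and a function $g\neq0$,
orthogonal in $L^2(\mu)$ to all polynomials of degree less than $r$, such
that
\begin{equation}\label{eq:main}
\EE_\mu(g)\leq r^{1-\delta}\|g\|^2\,.
\end{equation}
Moreover, all one-site conditional probabilities of $\mu$ can be made as
close to $1/2$ as we wish.
\end{theorem}

Thus the loss $1-\alpha$ in the exponent of (\ref{eq:known}) is of the
right order as $\alpha\to1$, up to the logarithmic factor.

We also give a condition under which nothing is lost, and under which one
half of (\ref{eq:prod}) itself survives. Let $X$ be a random $n$-element
subset of a finite set. We reveal its elements in uniformly random order,
obtaining $X_0\subset X_1\subset\cdots\subset X_n=X$. Polynomials of degree
at most $k$ are linear combinations of the indicators of $A\subset X$ with
$|A|\leq k$. The components $f_k$ are defined as before, and we let
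$$
\EE(f)=n\,\ex\Var\{f(X)\,|\,X_{n-1}\}\,.
$$
If we identify $x\in\{-1,1\}^n$ with the set $\{(i,x_i):\,i\leq n\}$, these
notions reduce to the previous ones. Let $a,b$ be the two elements revealed
next after $X_j$. Assume that numbers $\gamma_j\in[0,1]$ satisfy
\begin{equation}\label{eq:loc}
\Cov\{h(a),h(b)\,|\,X_j\}\leq\gamma_j\Var\{h(a)\,|\,X_j\}\,,\quad
0\leq j\leq n-2\,,
\end{equation}
almost surely, for every real function $h$. This is one-sided local
spectral expansion (\cite{KO}, \cite{AL}).

\begin{theorem}\label{th:pos}
Under (\ref{eq:loc}), every $f$ satisfies
\begin{equation}\label{eq:pos}
\EE(f)\geq\sum_{k=1}^n k\prod_{j=k-1}^{n-2}(1-\gamma_j)\,\|f_k\|^2\,.
\end{equation}
\end{theorem}

The Poincar\'e inequality contained in (\ref{eq:pos}) is due to Alev and Lau
\cite{AL}. Gotlib and Kaufman \cite{GK} obtained an inequality of the
same form for the non-lazy up-down walk. In our normalization their
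coefficient is $n/(n-k+1)$, where ours is $k$. By (\ref{eq:prod}), the
coefficient $k$ cannot be increased. For example, the uniform measure on
the bases of a matroid has $\gamma_j=0$ (\cite{ALOV}), and so it satisfies
$\EE(f)\geq\sum_k k\|f_k\|^2$.

The proof of Theorem~\ref{th:main} is recursive. We add many independent
copies of a function, tilt the product measure slightly by the sum, and
take a truncated square of the sum. This doubles the degree, but multiplies
the energy by less than $2$. The difficulty is that a pinning could make
the successive functions nearly linear, so that all the tilts would slow
down the same mode. We prevent this by a truncation whose second derivative
has constant modulus. Amplification by composition is a familiar device in
Boolean analysis (\cite{OD}). Our tilt is a two-point version of the
Hubbard--Stratonovich decomposition into product measures, which is also
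used in \cite{CGMV}.

Theorem~\ref{th:pos} concerns the jumps of the martingale $\ex\{f(X)|X_m\}$.
The comparison of consecutive jumps comes from \cite{KO} and \cite{AL}. The
idea that such a flow detects degree is used in \cite{CGMV}, following the
work of Klartag and Putterman \cite{KP}. We add an average of unimodular
martingale transforms along the filtration by degree.

All functions below are real, except in the proof of Lemma~\ref{l:tri}, and
$\|\cdot\|$ is the $L^2$ norm of the measure under discussion. We write
$\Pi_r$ for the orthogonal projection onto polynomials of degree less than
$r$, and $Z$ for a standard normal variable.

Theorem~\ref{th:main} is proved in Section~\ref{s:main}, and
Theorem~\ref{th:pos} in Section~\ref{s:pos}. Section~\ref{s:m} contains
examples, including a Boolean version of Theorem~\ref{th:main}. The proofs
use no outside results other than the central limit theorem and elementary
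facts about Hoeffding and Hermite expansions.

\section{Proof of Theorem~\ref{th:main}}\label{s:main}
We begin by fixing the parameters. Let
\begin{equation}\label{eq:par}
\kappa=(1-\alpha)/3\,,\quad R^2=C_0\log(1/\kappa)\,,\quad
\beta^2=10^{-6}\kappa R^{-12}\,,
\end{equation}
where $C_0\geq4$ is an absolute constant chosen in the next proof. Note that
$\kappa<1/3$ and $R\geq2$. Let $\psi$ be the $4R$-periodic function given by
$$
\psi(y)=y^2\ \mbox{ on }[-R,R]\,,\qquad
\psi(y)=2R^2-(2R-y)^2\ \mbox{ on }[R,3R]\,.
$$
It is even and $C^1$, with $0\leq\psi(y)\leq\min(y^2,2R^2)$ and
$|\psi'(y)|\leq2\min(|y|,R)$. Also, $|\psi''|=2$ except at odd multiples of
$R$. Let $Z_\beta=Z\pm\beta$, with an independent fair sign. The density of
$Z_\beta$ with respect to the law of $Z$ is proportional to $\cosh\beta y$.
We put
$$
m=\ex\psi(Z_\beta)\,,\quad\sigma^2=\Var\psi(Z_\beta)\,,\quad
\theta=\sigma^{-2}\,\ex\psi'(Z_\beta)^2\,.
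$$

\begin{lemma}\label{l:psi}
If $C_0$ is large enough, then $\sigma>1$ and $\theta<2-\beta^2$.
Furthermore, if $N$ is normal with any mean and with variance $v\leq R^4$,
then
\begin{equation}\label{eq:curv}
\Var[\psi(N)-bN]\geq\frac{v^2}{900R^{10}}\,,\quad b\in\R\,.
\end{equation}
\end{lemma}
\proof
We have $\ex[Z_\beta^4;\,|Z_\beta|>R]\leq Ce^{-R^2/4}$ with an absolute
$C$. By (\ref{eq:par}), this is at most $\beta^2/2$ for large $C_0$,
uniformly in $\kappa$. Since $\Var Z_\beta^2=2+4\beta^2$, it follows that
$\sigma^2\geq2+7\beta^2/2$. Therefore
$$
\theta\leq\frac{4(1+\beta^2)}{2+7\beta^2/2}<2-\beta^2\,.
$$
For (\ref{eq:curv}) let $s=\sqrt v>0$ and $t=\min(s,1)$. The interval
$[\ex N-t,\ex N+t]$ contains an interval $J$ of length $t$ on which $\psi''$
is constant. The density of $N$ is at least $1/(5s)$ on $J$. The squared
distance in $L^2(J)$ from $\pm y^2$ to the affine functions is $t^5/180$.
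So the variance is at least $t^5/(900s)$, which suffices because
$s\leq R^2$.
\qed

We will repeatedly use the formula
\begin{equation}\label{eq:inf}
\EE_\pi(f)=\sum_i\ \inf\big\{\ex_\pi(f-c)^2:\ c\mbox{ does not depend on }
x_i\big\}\,.
\end{equation}
It shows that $\EE_\pi(f)$ is concave in $\pi$. It also shows that if the
density of $\pi'$ with respect to $\pi$ lies in $[e^{-t},e^t]$, then
$\EE_{\pi'}(f)$ and $\EE_\pi(f)$ agree up to the factor $e^t$. The same
comparison holds for variances.

Let $j\geq0$ and $0<\eta<1$. Consider a measure $\mu$ of full support on a
cube, and a function $\phi$ with $\ex_\mu\phi=0$, $\ex_\mu\phi^2=1$ and
$\max\phi-\min\phi\leq2R^2$. We call $(\mu,\phi)$ a {\it $(j,\eta)$-pair}
if the following conditions hold.
\begin{enumerate}
\item[(a)] For every pinning $\pi$ of $\mu$ and every $f$,
$$
(1-\kappa)\Var_\pi f+\kappa\,\frac{\Cov_\pi(f,\phi)^2}{\Var_\pi\phi+\eta}
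\leq(1+\eta)\,\EE_\pi(f)\,.
$$
\item[(b)] $\EE_\mu(\phi)\leq(2-\beta^2)^j$.
\item[(c)] $\|\Pi_{2^j}\phi\|\leq\eta$.
\item[(d)] $\EE_\mu(P)\leq(2d)^j\|P\|^2$ for all $d\geq1$ and all
polynomials $P$ of degree at most $d$.
\item[(e)] Flipping one coordinate changes $\log\mu(x)$ by at most $\eta$.
\end{enumerate}
A fair bit with $\phi(x)=x$ is a $(0,\eta)$-pair for every $\eta$. We will
prove by induction on $j$ that $(j,\eta)$-pairs exist for all $j$ and
$\eta$.

Fix $\eta'\in(0,1)$. We take $\eta\leq\eta'/(6R^2)$, so small that
Lemma~\ref{l:deg} below applies, and we let $(\mu,\phi)$ be a
$(j,\eta)$-pair. Consider $M$ blocks $x^1,\ldots,x^M$, each a copy of the
cube of $\mu$. We define
$$
y_l=\phi(x^l)/\sqrt M\,,\quad Y=\sum_{l=1}^My_l\,,\quad
d\wt\mu=A_M^{-1}\cosh(\beta Y)\,d\mu^{\otimes M}\,,\quad
\wt\phi=\frac{\psi(Y)-m_M}{\sigma_M}\,.
$$
Here $A_M\geq1$ is the normalizing constant, and $m_M$ and $\sigma_M^2$ are
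the mean and variance of $\psi(Y)$ under $\wt\mu$. We claim that
$(\wt\mu,\wt\phi)$ is a $(j+1,\eta')$-pair for large $M$.

The oscillation of each $y_l$ is at most $\varepsilon=2R^2/\sqrt M$. The
symbols $o(1)$ and $O(\cdot)$ refer to $M\to\infty$. They may depend on the
data fixed so far, but are uniform in pinnings and in test functions.

Under $\mu^{\otimes M}$, the variables $Y$ are uniformly subgaussian and
converge in law to $Z$. Thus under $\wt\mu$ they converge in law to
$Z_\beta$, and $m_M\to m$, $\sigma_M\to\sigma$. We assume from now on that
$\sigma_M\geq1$. Then the oscillation of $\wt\phi$ is at most $2R^2$.
Condition (e) holds for large $M$, because $\log\wt\mu$ changes by at most
$\eta+\beta\varepsilon$ under a flip.

Let $\nu$ be a pinning of $\wt\mu$. It is proportional to
$\cosh(\beta Y)\bigotimes_l\pi_l$, where each $\pi_l$ is a pinning of $\mu$.
Consequently,
\begin{equation}\label{eq:mix}
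\nu=p_+\pi^++p_-\pi^-\,,\quad \pi^\pm=\bigotimes_l\pi_l^\pm\,,\quad
d\pi_l^\pm\propto e^{\pm\beta y_l}d\pi_l\,,
\end{equation}
where $p_\pm>0$ and $p_++p_-=1$. The subscript $\pm$ will refer to
$\pi^\pm$. Let $v_\pm=\Var_\pm Y\leq R^4$ and
$$
u=\max(v_+,v_-)+\eta\,.
$$
The density of $\pi_l^\pm$ with respect to $\pi_l$ is $1+O(\varepsilon)$,
hence $u=v_\pm+\eta+o(1)$. Under either product measure $\pi^\pm$ we split
$$
f=\ex f+f^{(1)}+f^{(2)}\,,\qquad
f^{(1)}=\sum_l\big(\ex\{f|x^l\}-\ex f\big)\,.
$$
Thus $f^{(2)}$ collects the Hoeffding components involving at least two
blocks. We let
$$
S_\pm=\kappa\Cov_\pm(f,Y)^2/u+(1-\kappa)\|f^{(2)}\|_\pm^2\,.
$$
Since $\Cov_\pm(f,Y)^2\leq v_\pm\|f^{(1)}\|^2_\pm$, we have
$S_\pm\leq\Var_\pm f$.

\begin{lemma}\label{l:slack}
For large $M$ and every $f$,
\begin{equation}\label{eq:slack}
(1+2\eta)\,\EE_\pm(f)\geq(1-\kappa)\Var_\pm f+S_\pm\,.
\end{equation}
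If $G^{(1)}=b(Y-\ex_\pm Y)+e$ under $\pi^\pm$, with $\|e\|_\pm=o(1)$, then
\begin{equation}\label{eq:cov}
|\Cov_\pm(f,G)|\leq(S_\pm/\kappa)^{1/2}
\Big(b^2u+\tfrac12\|G^{(2)}\|_\pm^2\Big)^{1/2}+o(1)(\Var_\pm f)^{1/2}\,.
\end{equation}
\end{lemma}
\proof
Replacing $\pi_l$ by $\pi_l^\pm$ multiplies variances and energies by
$1+o(1)$. It changes $\Cov(f,\phi)$ by $o(1)(\Var f)^{1/2}$. The denominator
in (a) is at least $\eta$, and $\Var f\leq3\,\EE(f)$ by (a). Hence, for large
$M$, (a) holds for $\pi_l^\pm$ with the factor $1+2\eta$ on the right.

We apply this in block $l$ with the other blocks frozen, integrate, and sum
over $l$. A Hoeffding component involving $k$ blocks is counted $k$ times
in the sum of the conditional variances. This sum is therefore at least
$\Var_\pm f+\|f^{(2)}\|_\pm^2$. By the inequalities of Jensen and
Cauchy--Schwarz, the sum of the covariance terms is at least
$$
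\kappa\sum_l\frac{\Cov_\pm(f,\phi(x^l))^2}{\Var_\pm\phi(x^l)+\eta}
\geq\kappa\,\frac{\Cov_\pm(f,Y)^2}{v_\pm+\eta}\,.
$$
This gives (\ref{eq:slack}). To get (\ref{eq:cov}) we write
$$
\Cov_\pm(f,G)=b\Cov_\pm(f,Y)+\langle f^{(2)},G^{(2)}\rangle_\pm
+\langle f^{(1)},e\rangle_\pm\,,
$$
and use the Cauchy--Schwarz inequality and $\kappa/(1-\kappa)\leq1/2$.
\qed

\begin{lemma}\label{l:nl}
Let $b_\pm=\ex_\pm\psi'(Y)$ and $\zeta_\pm=\|\psi(Y)^{(2)}\|_\pm^2$. Then
(\ref{eq:cov}) applies to $G=\psi(Y)$ with $b=b_\pm$, and
\begin{equation}\label{eq:nl}
\Var_\pm\psi(Y)=b_\pm^2v_\pm+\zeta_\pm+o(1)\,,\qquad
\zeta_\pm\geq\frac{v_\pm^2}{900R^{10}}-o(1)\,.
\end{equation}
\end{lemma}
\proof
We omit the signs. Let $\bar y_l=y_l-\ex y_l$. Expanding $\psi$ about
$Y-\bar y_l$, which is independent of $x^l$, and using that $\psi'$ is
$2$-Lipschitz, we get
$$
\ex\{\psi(Y)|x^l\}-\ex\psi(Y)=b\,\bar y_l+O(\varepsilon^2)\,.
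$$
The errors are centered and independent, so their sum has squared norm
$O(M\varepsilon^4)=o(1)$. This proves the first assertion and the equality
in (\ref{eq:nl}). It also yields $\zeta=\Var[\psi(Y)-bY]+o(1)$.

Let $N$ be normal with the mean and variance of $Y$. The quadratic
Wasserstein distance between $Y$ and $N$ is $o(1)$. Indeed, any sequence of
pinnings with $M\to\infty$ has a subsequence along which $v$ converges.
Along it, $Y-\ex Y$ converges in law to a possibly degenerate normal
variable by Lindeberg's theorem, and the second moments converge too.
Since $\psi(y)-by$ is $4R$-Lipschitz, we may replace $Y$ by $N$ at the cost
$o(1)$ and apply (\ref{eq:curv}).
\qed

The next lemma is the main step. The tilt costs $O(\beta^2R^2u^2/\kappa)$,
and the nonlinear part of $\psi(Y)$ pays for it, however small the
conditional variance of $Y$ may be.

\begin{lemma}\label{l:pin}
For large $M$, $(\wt\mu,\wt\phi)$ satisfies {\rm(a)} with $\eta'$.
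\end{lemma}
\proof
We may assume that $\Var_\nu f=1$. Let $S=p_+S_++p_-S_-\leq1$ and
$\Delta f=\ex_+f-\ex_-f$. By (\ref{eq:mix}),
\begin{equation}\label{eq:tot}
\Cov_\nu(f,G)=\sum_\pm p_\pm\Cov_\pm(f,G)+p_+p_-\,\Delta f\,\Delta G\,.
\end{equation}
We first estimate $\Delta f=-\Cov_+(f,D)$, where
$$
D=\frac{d\pi^-}{d\pi^+}=\prod_l(1+g_l)\,,\qquad
g_l=\frac{e^{-2\beta y_l}}{\ex_+e^{-2\beta y_l}}-1
=-2\beta(y_l-\ex_+y_l)+O(\varepsilon^2)\,.
$$
Here $D^{(1)}=\sum_lg_l$. For large $M$,
$$
s:=\sum_l\|g_l\|_+^2=4\beta^2v_++o(1)\leq4\beta^2u\leq1\,.
$$
Hence $\|D^{(2)}\|_+^2\leq e^s-1-s\leq s$ and $\Var_+D\leq2s$. We let
$t=6\beta^2u/\kappa$, so that $t\leq1/2$ by (\ref{eq:par}). Applying
(\ref{eq:cov}) with $b=-2\beta$ we obtain
\begin{equation}\label{eq:delta}
(p_+p_-)^{1/2}|\Delta f|\leq(tS)^{1/2}+o(1)\,.
\end{equation}
Since $\Var_\pm\psi(Y)\leq4R^2v_\pm$, we also have
\begin{equation}\label{eq:dpsi}
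|\Delta\psi(Y)|\leq\big(\Var_+D\,\Var_+\psi(Y)\big)^{1/2}\leq6\beta Ru\,.
\end{equation}
Concavity of the energy, (\ref{eq:slack}), (\ref{eq:tot}) and
(\ref{eq:delta}) yield
\begin{eqnarray}
(1+2\eta)\,\EE_\nu(f)&\geq&(1-\kappa)\big[1-p_+p_-(\Delta f)^2\big]+S
\nonumber\\
&\geq&1-\kappa+(1-t)S-o(1)\,.\label{eq:en}
\end{eqnarray}

We now turn to the covariance with $\psi(Y)$. Let
$$
W=\sum_\pm p_\pm\big(b_\pm^2u+\zeta_\pm/2\big)\,.
$$
By (\ref{eq:nl}) and $|b_\pm|\leq2R$ we have $W\leq4R^2u+o(1)$. From
(\ref{eq:tot}), (\ref{eq:cov}), (\ref{eq:delta}), (\ref{eq:dpsi}) and
$p_+p_-\leq1/4$,
$$
|\Cov_\nu(f,\psi(Y))|\leq(S/\kappa)^{1/2}
\big(W^{1/2}+8\beta^2Ru^{3/2}\big)+o(1)\,.
$$
Squaring and using $4\beta^2u\leq1$, we get
\begin{equation}\label{eq:B}
\kappa\Cov_\nu(f,\psi(Y))^2\leq SB+o(1)\,,\quad\mbox{where }
B=W+48\beta^2R^2u^2\,.
\end{equation}
Since $(1-t)^{-1}\leq1+2t\leq2$ and $\kappa<1/3$,
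$$
\frac{B}{1-t}\leq W+\Big(\frac{48}{\kappa}+96\Big)\beta^2R^2u^2+o(1)
\leq W+\frac{8\cdot10^{-5}\,u^2}{R^{10}}+o(1)\,.
$$
On the other hand, (\ref{eq:tot}) and (\ref{eq:nl}) give
$$
\Var_\nu\psi(Y)\geq\sum_\pm p_\pm\Var_\pm\psi(Y)
\geq W-4R^2\eta+\frac{(u-\eta)^2}{1800R^{10}}-o(1)\,.
$$
We have $u^2\leq2(u-\eta)^2+2\eta^2$ and $\eta\leq\eta'/(6R^2)$. It follows
that, for large $M$,
$$
B\leq(1-t)\big(\Var_\nu\psi(Y)+\eta'\big)\,.
$$
Combining this with (\ref{eq:B}), (\ref{eq:en}) and $\sigma_M\geq1$,
$$
1-\kappa+\kappa\,\frac{\Cov_\nu(f,\wt\phi)^2}{\Var_\nu\wt\phi+\eta'}
\leq1-\kappa+(1-t)S+o(1)\leq(1+2\eta)\,\EE_\nu(f)+o(1)\,.
$$
By (\ref{eq:en}), $\EE_\nu(f)\geq1/4$ for large $M$. So the last $o(1)$ is
eventually at most $\eta\,\EE_\nu(f)$, and $3\eta\leq\eta'$.
\qed

In the two remaining lemmas nothing is pinned, and we write
$\pi=\mu^{\otimes M}$. A flip changes $Y$ by at most $\varepsilon$. Therefore
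the one-site conditional laws of $\wt\mu$, $\pi$ and $\pi^\pm$ have densities
$1+O(\varepsilon)$ with respect to one another.

\begin{lemma}\label{l:en}
For large $M$, $(\wt\mu,\wt\phi)$ satisfies {\rm(b)} and {\rm(d)} with $j+1$.
\end{lemma}
\proof
Let $\Gamma=\sum_i\Var_i\phi$, computed under $\mu$. If a flip changes $Y$
to $Y'$, then $|\psi(Y)-\psi(Y')|\leq(|\psi'(Y)|+2\varepsilon)|Y-Y'|$. Thus
$$
\EE_{\wt\mu}(\psi(Y))\leq(1+o(1))\,\ex_{\wt\mu}
\Big[(|\psi'(Y)|+2\varepsilon)^2\,\frac1M\sum_l\Gamma(x^l)\Big]\,.
$$
The average on the right is bounded and tends to $\EE_\mu(\phi)$ in
probability under $\pi$. It does so under $\wt\mu$ too, because
$d\wt\mu/d\pi$ is bounded in $L^2(\pi)$. Hence
$\limsup\EE_{\wt\mu}(\wt\phi)\leq\theta\,\EE_\mu(\phi)$, and (b) follows
from Lemma~\ref{l:psi}.

Let $P$ have degree at most $d$. Its Hoeffding components involve at most
$d$ blocks. We apply (d) in each block to $P$ minus its mean over that
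block, and use (\ref{eq:inf}) to pass to the tilted blocks. This gives
$\EE_\pm(P)\leq(1+o(1))(2d)^jd\,\|P\|_\pm^2$, with $o(1)$ independent of $d$.
Comparing the one-site conditional laws, we have
$\EE_{\wt\mu}(P)\leq(1+o(1))\sum_\pm p_\pm\EE_\pm(P)$, and (d) follows.
\qed

\begin{lemma}\label{l:deg}
If $\eta$ is small enough, depending only on $\eta'$ and $\alpha$, then for
large $M$ the pair $(\wt\mu,\wt\phi)$ satisfies {\rm(c)} with $j+1$ and
$\eta'$.
\end{lemma}
\proof
The function $F(y)=(\psi(y)-m)\cosh\beta y$ is even, and $\ex F(Z)=0$. So its
expansion in the monic Hermite polynomials $H_k$ starts at degree $2$. We
choose $K$ and $c_2,\ldots,c_K$ so that
$$
\Big\|F(Z)-\sum_{k=2}^Kc_kH_k(Z)\Big\|\leq\eta'/4\,,
$$
and we require that $\eta\sum_k|c_k|(k\cdot k!)^{1/2}\leq\eta'/4$.

Let $e_k$ be the $k$-th elementary symmetric polynomial of
$y_1,\ldots,y_M$. As is well known (\cite{RV}), $k!\,e_k-H_k(Y)\to0$ in
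$L^2(\pi)$. Indeed, by Newton's identities $k!\,e_k$ is a fixed polynomial
in the power sums of the $y_l$. The first sum is $Y$, the second tends to
$1$, and the others tend to $0$, in every $L^q$ with $q<\infty$.
Substituting these limits gives $H_k(Y)$. Consequently the function
$F_M=(\psi(Y)-m_M)\cosh\beta Y$ satisfies
\begin{equation}\label{eq:app}
\Big\|F_M-\sum_{k=2}^Kc_kk!\,e_k\Big\|_\pi\leq\eta'/4+o(1)\,.
\end{equation}

Let $r=2^j$ and $\phi^*=\phi-\Pi_r\phi$. Let $e_k^*$ be defined like $e_k$,
with $\phi^*$ in place of $\phi$. A monomial of degree less than $2r$ has
degree less than $r$ in at least one of any two blocks. Hence, for $k\geq2$,
$e_k^*$ is orthogonal in $L^2(\pi)$ to all such monomials. Moreover,
$$
\|e_k-e_k^*\|_\pi^2=\big(1-\|\phi^*\|^{2k}\big)\|e_k\|_\pi^2\leq k\eta^2/k!\,.
$$
Together with (\ref{eq:app}), this shows that for large $M$ and every $P$ of
degree less than $2r$ we have $|\ex_\pi F_MP|\leq\eta'\|P\|_\pi$. Since
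$\cosh\geq1$, we also have $\|P\|_\pi^2\leq A_M\|P\|_{\wt\mu}^2$. Therefore
$$
|\ex_{\wt\mu}\wt\phi P|=(\sigma_MA_M)^{-1}|\ex_\pi F_MP|
\leq\eta'\|P\|_{\wt\mu}\,.\qed
$$

This completes the induction. To prove the theorem, let $r=2^L$, take an
$(L,\eta)$-pair with $\eta\leq\kappa$, and put $g=\phi-\Pi_r\phi$. By (a),
condition (\ref{eq:pp}) holds, because $(1-\kappa)/(1+\kappa)\geq\alpha$. By
(b), (c) and (d),
$$
\|g\|^2\geq1-\eta^2\,,\qquad
\EE_\mu(g)^{1/2}\leq(2-\beta^2)^{L/2}+(2r)^{L/2}\eta\,.
$$
If $\eta$ is small enough, then
$$
\EE_\mu(g)\leq(2-\beta^2/2)^L\|g\|^2\leq r^{1-\beta^2/4}\|g\|^2\,.
$$
This is (\ref{eq:main}) with $\delta=\beta^2/4$, which has the stated form by
(\ref{eq:par}). The last assertion of the theorem follows from (e).
\qed

\section{Proof of Theorem~\ref{th:pos}}\label{s:pos}
Operators which respect a filtration have the following property. Its proof
is the standard representation of the Schur multiplier $e^{-|s_k-s_l|}$ by
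the Cauchy distribution.

\begin{lemma}\label{l:tri}
Let $H=\bigoplus_{k=0}^mH_k$ and $H'=\bigoplus_{k=0}^mH_k'$ be
finite-dimensional Hilbert spaces, with coordinate projections $Q_k$ and
$Q_k'$. Let $U:H\to H'$ satisfy $Q_l'UQ_k=0$ for $l>k$, and let
$w_0\geq\cdots\geq w_m>0$. If $U^*U\leq\sum_kw_kQ_k$, then
$UU^*\leq\sum_kw_kQ_k'$.
\end{lemma}
\proof
Let $s_k=-\frac12\log w_k$. By assumption, $T=U\sum_ke^{s_k}Q_k$ is a
contraction. After complexification, the martingale transforms
$V_\tau=\sum_ke^{i\tau s_k}Q_k$ and $V_\tau'=\sum_ke^{i\tau s_k}Q_k'$ are
unitary. Since $s_k$ is nondecreasing,
$$
\sum_le^{s_l}Q_l'U=\sum_{l\leq k}e^{-|s_k-s_l|}Q_l'TQ_k
=\int_\R V_\tau'TV_\tau^*\,\frac{d\tau}{\pi(1+\tau^2)}\,.
$$
Thus the left side is a contraction, which is the assertion.
\qed

For a function $F$ of $X_m$ we define the components $F_k$ with respect to
the law of $X_m$. We let $U_mF=\ex\{F(X_m)|X_{m+1}\}$ and
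$$
\EE_m(F)=m\,\ex\Var\{F(X_m)|X_{m-1}\}=m\big(\|F\|^2-\|U_{m-1}^*F\|^2\big)\,.
$$
The operator $U_m$ multiplies the indicator of $A\subset\cdot$ by
$1-|A|/(m+1)$. So it does not increase the degree, and its range consists
of polynomials of degree at most $m$.

\begin{lemma}[\cite{KO}, \cite{AL}]\label{l:gar}
For $1\leq m\leq n-1$,
$$
\|F\|^2-\|U_mF\|^2\geq\frac{1-\gamma_{m-1}}{m+1}\,\EE_m(F)\,.
$$
\end{lemma}
\proof
Two independent random $m$-subsets of $X_{m+1}$ coincide with probability
$1/(m+1)$. Otherwise they are distributed as $X_{m-1}\cup\{a\}$ and
$X_{m-1}\cup\{b\}$. With $h(\cdot)=F(X_{m-1}\cup\{\cdot\})$, the left side
therefore equals
$$
\frac{m}{m+1}\,\ex\big[\Var\{h(a)|X_{m-1}\}-\Cov\{h(a),h(b)|X_{m-1}\}\big]\,.
$$
It remains to use (\ref{eq:loc}).
\qed

Let $a_m(0)=0$ and $a_m(k)=k\prod_{j=k-1}^{m-2}(1-\gamma_j)$ for
$1\leq k\leq m$. These numbers are nondecreasing in $k$, and $a_m(k)\leq k$.
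We prove by induction on $m$ that
\begin{equation}\label{eq:ind}
\EE_m(F)\geq\sum_{k=0}^ma_m(k)\|F_k\|^2\,.
\end{equation}
For $m=1$ both sides equal $\Var F$. Assume (\ref{eq:ind}), and let
$w_k=1-a_{m+1}(k)/(m+1)$. By Lemma~\ref{l:gar},
$\|U_mF\|^2\leq\sum_{k\leq m}w_k\|F_k\|^2$. We apply Lemma~\ref{l:tri}, with
$H'$ the polynomials of $X_{m+1}$ of degree at most $m$. Since $w_{m+1}=0$ and
$U_m^*$ vanishes on the orthogonal complement of $H'$, every function $G$ of
$X_{m+1}$ satisfies
\begin{equation}\label{eq:down}
\|U_m^*G\|^2\leq\sum_{k=0}^{m+1}w_k\|G_k\|^2\,.
\end{equation}
This is (\ref{eq:ind}) for $m+1$. The case $m=n$ is (\ref{eq:pos}).
\qed

\section{Miscellanea}\label{s:m}
If $\sum_j\gamma_j\leq C$ and all $\gamma_j\leq1/2$, then
Theorem~\ref{th:pos} gives $\EE(f)\geq4^{-C}\sum_kk\|f_k\|^2$, and in
particular (\ref{eq:dp}). Condition (\ref{eq:pp}) just misses this
summability. Testing it on sums of one-site functions, we obtain
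(\ref{eq:loc}) with
$$
\gamma_j=\min\Big(1,\frac{1/\alpha-1}{n-j-1}\Big)\,,
$$
and the sum of these numbers grows like $\log n$. Theorem~\ref{th:main} shows
that this divergence reflects a real obstruction.

\begin{example}
{\rm
The loss of a power also occurs for Boolean functions. Let $x'$ be obtained
from $x$ by erasing each coordinate independently with probability $t$, and
resampling the erased coordinates from their joint conditional law. This is
the noise used in \cite{CGMV}. Let $r=2^L$, take an $(L,\eta)$-pair with
$\eta\leq\kappa$, and consider $f=\sgn Y$, with $\sgn0=1$, under
$\mu^{\otimes M}$. This measure satisfies (\ref{eq:pp}) by tensorization.

We repeat the proof of Lemma~\ref{l:deg} with $F=\sgn$, whose Hermite
expansion starts at degree $1$. It shows that $\|\Pi_rf\|$ is as small as we
wish if $\eta$ is small and $M$ is large. On the other hand, (\ref{eq:pp})
and (b) show that the correlation $\rho\geq0$ of $\phi(x)$ and $\phi(x')$ in
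one block satisfies $1-\rho\leq t\,r^{1-\delta}/\alpha$. By the central limit
theorem in the plane,
$$
\lim_{M\to\infty}\pr\{f(x)\neq f(x')\}=\frac{\arccos\rho}{\pi}
\leq\frac12\big(t\,r^{1-\delta}/\alpha\big)^{1/2}\,.
$$
Take $t=r^{-1+\delta/2}$ and $r$ large. Then $f$ is almost unaffected by
noise of rate $t$. Yet it is almost orthogonal to all polynomials of degree
less than $t^{-1/(1-\delta/2)}$.
}
\end{example}

\begin{example}
{\rm
If the generating polynomial of $X$ is strongly log-concave, then
(\ref{eq:loc}) holds with $\gamma_j=0$ (\cite{ALOV}). This covers bases of
matroids, weighted spanning trees, and determinantal measures with
projection kernels. For these measures,
\begin{equation}\label{eq:slc}
\EE(f)\geq\sum_kk\|f_k\|^2\,,\qquad
\ex\big(\ex\{f(X)|X_m\}\big)^2\leq
\sum_k\frac{\binom mk}{\binom nk}\,\|f_k\|^2\,.
\end{equation}
Both are equalities for product measures. To prove the second inequality we
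note that $U_j^*$ preserves orthogonality to polynomials of any given
degree. So the components of $U_j^*G$ of degree at most $K$ depend only on
$G_0+\cdots+G_K$. Applying (\ref{eq:down}) to this sum and summing by parts,
we get
$$
\sum_kc_k\|(U_j^*G)_k\|^2\leq\sum_kc_k\Big(1-\frac{k}{j+1}\Big)\|G_k\|^2
$$
for all nonincreasing $c_k\geq0$. We now iterate over $j=m,\ldots,n-1$.

By (\ref{eq:slc}), a normalized combination of eigenfunctions of $\EE$ with
eigenvalues at most $\lambda$ has mean degree at most $\lambda$. This gives
information on the eigenspaces of one-sided expanders, whose structure is
described in \cite{GK} as not understood.
}
\end{example}

We close with the limits of Theorem~\ref{th:main}. The dimension $n$ is very
large compared with $r$, and we have not estimated it. The measures have
interactions of high order, so the theorem does not decide whether
(\ref{eq:pp}) implies (\ref{eq:dp}) within the class of Ising models of
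unbounded width. Finally, we do not know the exact exponent guaranteed by
(\ref{eq:pp}). By (\ref{eq:known}) and (\ref{eq:main}) it lies between
$\alpha$ and $1-\delta$.

\end{document}
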